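\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\zb}{\zeta^{\mathrm{BO}}}
\numberwithin{equation}{section}

\title[Long-time justification of the Benjamin-Ono equation]{The Benjamin-Ono approximation of internal waves beyond the physical time scale and up to Kelvin's threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

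\begin{document}

\begin{abstract}
We study waves on the interface between a shallow fluid layer and a lighter, infinitely deep one. Paulsen justified the Benjamin-Ono equation for this system on a time interval $[0,T/\ve]$, provided the Bond number satisfies $\bo^{-1}\ge\ve^2$. For right-moving waves in the Benjamin-Ono regime $\ve\lesssim\sqrt\mu$, $\bo^{-1}\lesssim\mu$, we extend the existence time to $T/(\ve\sqrt\mu)$ and lower the required surface tension to $\bo^{-1}\ge C\ve^4\mu$. At this scale the only possible obstruction is Kelvin's criterion, with its exact constant. For well-prepared data, the error of the approximation is $\mathcal O(\mu t(1+\ve t))$ on the whole interval, and it is $\mathcal O(\mu(1+t))$ for a solitary wave. The proof combines the Benjamin-Ono conservation laws at low frequencies with the conservation of wave action at high frequencies.
\end{abstract}
\maketitle

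\section{Introduction}

\subsection{The Benjamin-Ono equation}
Long waves of small amplitude, travelling in one direction between a shallow layer and a deep one, are modelled by the Benjamin-Ono (BO) equation \cite{Be,DA,On}
\begin{equation}\label{BO}
\p_t\zeta+\Big(1-\frac\gamma2\sqrt\mu|D|\Big)\p_x\zeta+\frac{3\ve}2\zeta\p_x\zeta=0 .
\end{equation}
The number $\ve$ is the ratio of amplitude to depth, $\sqrt\mu$ is the ratio of depth to wavelength, and $\gamma\in(0,1)$ is the density ratio. Nonlinearity and dispersion balance when $\ve\sim\sqrt\mu$, and they act on the physical time scale $1/\ve$. The equation is completely integrable. It is globally well-posed \cite{KLV}, its solutions are given by an explicit formula \cite{Ge}, and localized data resolve into solitons and radiation \cite{GGM}. The last phenomenon takes place for $t\gg1/\ve$.

\subsubsection{Full justification}
Systematic derivations of \eqref{BO} and of related systems from the two-fluid Euler equations are given in \cite{CGK,BLS}. Comparing solutions is harder, because of the Kelvin-Helmholtz instability. Surface tension suppresses this instability, but its strength $\bo^{-1}$ is very small. Ohi and Iguchi \cite{OI} obtained solutions on a time interval that depends on it. For two layers of finite depth, Lannes \cite{La13} found a criterion of Kelvin type that gives a uniform existence time, and a stronger criterion that gives the time $1/\ve$. For a single fluid with constant vorticity, a BO approximation is proved in \cite{IRTW}.

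The closest result to ours is due to Paulsen \cite{Pa}, who treated the present geometry. Assuming $\ve^2\le\bo^{-1}$, he proved existence on $[0,T/\ve]$ for some $T$ determined by the data. He then showed that right-moving solutions stay within $C(\mu+\bo^{-1})t$ of solutions of \eqref{BO}. Two questions remain.
\begin{enumerate}
\item Does the approximation persist for $t\gg1/\ve$?
\item Can the surface tension be as small as Kelvin's criterion allows, namely $\bo^{-1}\sim\ve^4\mu$? For $\ve=\sqrt\mu$, the condition $\ve^2\le\bo^{-1}$ says that the shallow layer is thinner than the capillary length.
\end{enumerate}
We answer both positively.

\subsection{The governing equations}
We use the formulation of \cite{Pa}. Let $\Phi^\pm$ solve $(\mu\p_x^2+\p_z^2)\Phi^\pm=0$ in $\{-1<z<\ve\zeta\}$ and $\{z>\ve\zeta\}$ respectively, with finite energy, with $\p_z\Phi^+=0$ at $z=-1$, and with traces $\psi^\pm$ on the interface. Put $\mathcal G^\pm\psi^\pm=(\p_z\Phi^\pm-\ve\mu\zeta_x\p_x\Phi^\pm)|_{z=\ve\zeta}$. The unknowns are $\zeta$ and $v=\p_x(\psi^+-\gamma\psi^-)$, and the equations are
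\begin{equation}\label{IWW}
\begin{cases}
\mu\,\p_t\zeta=\mathcal G^+\psi^+=\mathcal G^-\psi^-,\\[2pt]
\p_tv+\p_x\Big(\zeta+\ve(\mathcal N_\mu^+-\gamma\mathcal N_\mu^-)-\dfrac1\bo\p_x\dfrac{\zeta_x}{\sqrt{1+\ve^2\mu\zeta_x^2}}\Big)=0,
\end{cases}
\end{equation}
where
\[
\mathcal N_\mu^\pm=\frac12(\psi^\pm_x)^2-\frac{(\mathcal G^\pm\psi^\pm+\ve\mu\zeta_x\psi^\pm_x)^2}{2\mu(1+\ve^2\mu\zeta_x^2)} .
\]

\subsection{Main results}
Fix $K\ge1$. We work in the regime
\begin{equation}\label{regime}
0<\ve\le K\sqrt\mu,\qquad K^{-1}\ve^4\mu\le\bo^{-1}\le K\mu .
\end{equation}
The upper bound on $\bo^{-1}$ describes the range in which the precision in \cite{Pa} is $\mathcal O(\mu)$.

\begin{Def}
The energy space $X^N$ and the Kelvin number $\fk$ are defined by
\begin{gather*}
|(\zeta,v)|_{X^N}^2=|\zeta|_{H^N}^2+\bo^{-1}|\zeta_x|_{H^N}^2+|\la\sqrt\mu D\ra^{-1/2}v|_{H^N}^2,\\
\fk(\zeta)=\frac{\gamma^2}{4(1+\gamma)^2}\,\bo\,\ve^4\mu\,|\zeta|_{L^\infty}^4 .
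\end{gather*}
\end{Def}

In a right-moving long wave, the velocity jump across the interface equals $\zeta$ to leading order. Thus $\fk<1$ is Kelvin's linear stability condition.

\begin{thm}\label{T1}
There is an absolute integer $N_0$ with the following property. Let $N\ge N_0$, $K\ge1$ and $\gamma,\fk_*\in(0,1)$. There exist $C,T,\mu_0>0$, depending only on these numbers, such that the following holds when $\mu\le\mu_0$ and \eqref{regime} is satisfied. Suppose that
\begin{equation}\label{data}
|(\zeta_0,v_0)|_{X^N}+\mu^{-1/2}|v_0-\zeta_0|_{H^{N-1}}\le K,\qquad \fk(\zeta_0)<\fk_* .
\end{equation}
Then there is $t_*\in(0,T/(\ve\sqrt\mu)]$ such that \eqref{IWW} has a unique solution in $L^\infty(0,t_*;X^N)\cap C([0,t_*];X^{N-1})$ with these data. It satisfies
\begin{equation}\label{bound}
\sup_{[0,t_*]}\Big(|(\zeta,v)|_{X^N}+\mu^{-1/2}|v-\zeta|_{H^{N-1}}\Big)\le C,
\end{equation}
and
\[
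\text{either}\quad t_*=\frac T{\ve\sqrt\mu}\quad\text{or}\quad\fk(\zeta(t_*))=\fk_* .
\]
In particular, $t_*=T/(\ve\sqrt\mu)$ whenever $\bo\,\ve^4\mu\le\fk_*C^{-4}$.
\end{thm}

Let $\zb$ be the solution of \eqref{BO} with datum $\zeta_0$, and set
\[
\fd_0=\Big|v_0-\zeta_0-\frac\gamma2\sqrt\mu|D|\zeta_0+\frac\ve4\zeta_0^2\Big|_{H^{N-5}} .
\]
By \eqref{data}, $\fd_0\lesssim\sqrt\mu$. For the right-moving data of \cite{Pa}, a Taylor expansion of the multipliers used there gives $\fd_0\lesssim\mu$.

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, for all $t\in[0,t_*]$,
\begin{equation}\label{error}
|\zeta(t)-\zb(t)|_{H^{N-7}}\le C\min\{1,t\}\,\fd_0+C\mu t\,(1+\ve t).
\end{equation}
\end{thm}

For a solitary wave, the factor $1+\ve t$ can be removed.

\begin{thm}\label{T3}
Assume in addition that $\sqrt\mu\le K\ve$ and $\zeta_0=\frac{4\gamma\sqrt\mu}{3\ve}(1+x^2)^{-1}$. If $\mu_0$ is small enough, then for all $t\in[0,t_*]$,
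\[
|\zeta(t)-\zb(t)|_{H^{1/2}}\le C(\fd_0+\mu t),\qquad \inf_{x_0\in\R}|\zeta(t)-\zeta_0(\cdot-x_0)|_{H^{1/2}}\le C\mu^{1/4}.
\]
\end{thm}

\begin{remark}
Take $\ve=\sqrt\mu$. The result of \cite{Pa} needs $\bo^{-1}\ge\ve^2$ and reaches the time $T\ve^{-1}$. Here $\bo^{-1}$ may be as small as $C\ve^6$, and the solution exists up to the time $T\ve^{-2}$. The error tends to zero for $t=o(\ve^{-3/2})$ in general, and for $t=o(\ve^{-2})$ in the case of a solitary wave. For well-prepared data, the bound $C\mu t$ of \cite{Pa} now holds on $[0,T'/\ve]$ for every fixed $T'$.
\end{remark}

\begin{remark}
We do not know whether the factor $1+\ve t$ in \eqref{error} can be removed for all profiles, and we do not prove nonlinear instability for $\fk>1$. The existence theorem of \cite{Pa} requires fewer derivatives than ours. On its time scale, it also covers waves travelling in both directions and parameters outside \eqref{regime}.
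\end{remark}

\subsubsection{Strategy and outline of the proofs}
We need an energy that grows at the rate $\ve\sqrt\mu$, rather than $\ve$. It is built differently in two frequency ranges.

For waves that are long compared with the depth, we start from the conservation laws of \eqref{BO}. Along \eqref{IWW} their time derivatives are formally small enough, but they contain too many derivatives. We remove this loss by adding correction terms, in the spirit of \cite{CKSTT,HITW}.

For the other frequencies, we use the good unknown and a paradifferential symmetrization, as in \cite{ABZ,La13}. We keep all terms of first order in the slope of the coefficients, and obtain a scalar equation with a real Weyl symbol. The background is almost stationary in the frame moving at speed one. We therefore measure regularity by a function of the symbol in that frame; weights that are functions of a full symbol are also used, for instance, in \cite{FMM}. This construction degenerates where the group velocity equals one. There we take the weight to be constant, so that the energy reduces to the wave action.

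Sections \ref{S2}--\ref{S4} prepare the equations and Section \ref{S5} contains the a priori estimates. Theorem \ref{T1} is proved in Section \ref{S6}. In Section \ref{S7} we deduce Theorem \ref{T2} from G\'erard's formula, and Theorem \ref{T3} from the exact conservation of energy and momentum.

\subsection{Definitions and notation}
We write $D=-i\p_x$, $\Lambda=\la D\ra$, $Z=\p_t+\p_x$ and $\delta=\sqrt\mu$. The Fourier transform is normalized so that $\widehat{fg}=\hat f*\hat g$. We set
\[
\|f\|_s=\delta^{1/2}|\la D/\delta\ra^sf|_{L^2},\qquad\text{so that}\quad|\hat f|_{L^1}\lesssim\|f\|_1 .
\]
The projector onto positive frequencies is $\Pi$, and $L_fh=Dh-\Pi(fh)$ is the Lax operator on $\Pi L^2$. The quantities $|L_f^j\Pi f|_{L^2}$ are conserved by
\begin{equation}\label{BO1}
\p_\tau f=\p_x(|D|f-f^2),
\end{equation}
see \cite{Ge,KLV}. For each integer $n\geq0$,
\begin{equation}\label{coer}
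\sum_{j\le n}|L_f^j\Pi f|_{L^2}\sim|f|_{H^n},
\end{equation}
with constants depending only on an upper bound for either side. Indeed, $(L_f^j-D^j)\Pi f$ contains at most $j-1$ derivatives. One uses the Gagliardo-Nirenberg inequality for $j=1$ and the algebra property of $H^{j-1}$ for $j\ge2$.

No constant depends on $\ve,\mu,\bo$. In Sections \ref{S2}--\ref{S5}, implicit constants may depend on a bootstrap constant $R$, and $\delta$ is small in terms of $R$. Constants called $C_0$ do not depend on $R$. The letter $J$ denotes a large absolute integer, which may decrease by a fixed amount finitely many times. The integer $N_0$ is large in terms of $J$.

\section{Properties of the interface operators}\label{S2}

\subsection{Formulation with the stream function}
Set $\sigma=(\mu\,\bo)^{-1}$ and $U=(\eta,u)(t,x)=\ve(\zeta,v)(\delta t,\delta x)$. Then $U$ solves \eqref{IWW} with $(\ve,\mu,\bo^{-1})$ replaced by $(1,1,\sigma)$. The regime \eqref{regime} becomes
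\[
\ve\le K\delta,\qquad \ve^4/K\le\sigma\le K,
\]
and the time to be reached is $T/(\ve\delta^2)$.

Given $q$, let $\Psi^\pm$ be the harmonic functions of finite Dirichlet integral in the two layers that equal $q$ on the interface, with $\Psi^+=0$ at the bottom. Define the symmetric operators
\[
M^\pm q=\pm(\p_z\Psi^\pm-\eta_x\p_x\Psi^\pm)|_{z=\eta},\qquad M=M^++\gamma M^- .
\]
When $\Psi^\pm$ are the stream functions, the Cauchy-Riemann equations give $\mathcal G^\pm\psi^\pm=-q_x$ and $u^\pm:=\psi_x^\pm=\pm M^\pm q$. The horizontal and vertical velocities on the interface are
\[
V^\pm=\frac{u^\pm+\eta_xq_x}{1+\eta_x^2},\qquad B^\pm=\frac{\eta_xu^\pm-q_x}{1+\eta_x^2}.
\]
Put $\mathcal N^\pm=\frac12(u^\pm)^2-\frac12(1+\eta_x^2)(B^\pm)^2$ and $\mathcal N=\mathcal N^+-\gamma\mathcal N^-$. The system reads
\begin{equation}\label{sys}
\p_tU=X(U):=-\p_x\Big(q,\ \eta+\mathcal N-\sigma\p_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big),\qquad q=M^{-1}u .
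\end{equation}
We use the multipliers
\[
m_0=k\coth k+\gamma|k|,\qquad a_0=1+\sigma k^2,\qquad c=\sqrt{a_0/m_0},\qquad\omega=|k|c .
\]
For a pair $U$ we write $\mathbf U=(a_0^{1/2}(D)\eta,\Lambda^{-1/2}u)$ and $\|U\|_s=\|\mathbf U\|_s$. Thus $\|U\|_N=\ve|(\zeta,v)|_{X^N}$.

\subsection{Power series}
An $n$-linear operator has symbol $\mathsf m$ if its Fourier transform at $k$ is $\int_{\xi_1+\dots+\xi_n=k}\mathsf m(\xi)\prod\hat f_j(\xi_j)$. When estimating symbols, we label the frequencies so that $|\xi_1|\ge|\xi_2|\ge\cdots$.

A \emph{series of order $p\geq 0$} is a sum $F=\sum_{n\ge1}F_n(\mathbf U,\dots,\mathbf U)$ whose symbols are bounded by
\[
C^n\la\xi_1\ra^p\prod_{j\ge2}\la\xi_j\ra^{p'}
\]
for some absolute $p'$. It \emph{contains a derivative} if this bound holds with the extra factor $\min\{1,|\xi_1|\}$. Suppose that $\|U\|_N\le R\ve$. Putting the largest frequency in $L^2$ and the others in $L^1$, Young's and Peetre's inequalities give
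\begin{equation}\label{tame}
\Big\|\Lambda^{-p}\sum_{n\ge n_0}F_n\Big\|_N\lesssim\ve^{n_0},\qquad \Big\|\Lambda^{-p}\sum_{n\ge n_0}F_n\Big\|_{N-1}\lesssim\delta\ve^{n_0}.
\end{equation}
The second bound requires $F$ to contain a derivative.

\begin{lemma}\label{Lseries}
The operators $\Lambda^{-1/2}M^\pm\Lambda^{-1/2}$ and $\Lambda^{1/2}M^{-1}\Lambda^{1/2}$ are power series in $\eta$. The symbol of the term of degree $n$ is bounded by $C^{n+1}\prod\la\xi_j\ra$, where the $\xi_j$ are the frequencies of $\eta$.

The functions $q,V^\pm,B^\pm,\mathcal N$ and $\mathbf X(U)$ are series of order $2$. The series $B^\pm$ and $\mathbf X(U)$ contain a derivative.
\end{lemma}

\begin{proof}
Flatten the layers by $z=y+(1+y)\eta$ and $z=y+\eta$. The Dirichlet integral becomes $\int(I+Q)\nabla\Psi\cdot\nabla\Psi$. Here $Q$ is analytic in $(\eta,\eta_x)$, uniformly in $y$, and vanishes at the origin. Let $Eq$ be the gradient of the flat harmonic extension of $q$. Let $\mathbb P$ be the orthogonal projector onto gradients of functions that vanish on the boundary. Then $\nabla\Psi=Eq-\mathbb PQ\nabla\Psi$, and so
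\[
M^\pm=E^*(I+Q)(I+\mathbb PQ)^{-1}E .
\]
Both $E$ and $\mathbb P$ are Fourier multipliers in $x$, with $|E(k)|_{L^2_y}\lesssim\la k\ra^{1/2}$ and $|\mathbb P(k)|_{L^2_y\to L^2_y}\le1$. Expanding the inverse proves the claim for $M^\pm$. Series with these bounds are stable under products and Neumann inversion, and $m_0\sim\la k\ra$. This gives the claim for $M^{-1}$.

By Peetre's inequality, $a_0^{1/2}(D)q$ has order $1/2$, and $u^\pm,q_x,V^\pm,B^\pm,\mathcal N$ have order $3/2$. The capillary term in \eqref{sys} has order $1$, since $\sigma k^2a_0^{-1/2}\lesssim|k|$. Hence $\mathbf X(U)$ is the $x$-derivative of a series of order $1$. Every term of $B^\pm$ also carries a derivative.
\end{proof}

In particular, for small $\eta$, the operators $M^\pm$ and $M^{-1}$ have orders $1$ and $-1$ on $H^s$ for $|s|\le J$, with uniform bounds.

\subsection{Linearization}
The next formulas are the usual shape derivative formulas \cite{Labook,La13}, written for the stream function. Set $B=B^+-\gamma B^-$, $[V]=V^+-V^-$ and $\mathcal K=(1+\eta_x^2)^{-3/2}$.

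\begin{lemma}\label{Llin}
Let $U(t)$ be a smooth path of small states, and let $\mathcal L=dX(U)$. Define $\mathcal B(\dot\eta,\dot u)=(\dot\eta,w)$ with $w=\dot u-\p_x(B\dot\eta)$. Then
\begin{equation}\label{conj}
\mathcal B(\p_t-\mathcal L)=\Big[\p_t+\p_x\begin{pmatrix}\mathcal V&M^{-1}\\ \mathcal A&\mathcal V^*\end{pmatrix}\Big]\mathcal B,
\end{equation}
where
\begin{gather*}
\mathcal V=V^+-\gamma M^{-1}M^-[V],\qquad \mathfrak a=1+B_t+V^+B^+_x-\gamma V^-B^-_x,\\
\mathcal A=\mathfrak a-\sigma\p_x\mathcal K\p_x-[V](M^+-M^+M^{-1}M^+)[V].
\end{gather*}
\end{lemma}

\begin{proof}
The variations of $\Phi^\pm$ and $\Psi^\pm$ are conjugate harmonic functions, with traces $\dot\psi^\pm-B^\pm\dot\eta$ and $\dot q-V^\pm\dot\eta$. Hence
\begin{equation}\label{shape}
w^\pm:=\dot u^\pm-\p_x(B^\pm\dot\eta)=\pm M^\pm(\dot q-V^\pm\dot\eta).
\end{equation}
Since $w=w^+-\gamma w^-$, this gives $\dot q=M^{-1}w+\mathcal V\dot\eta$ and
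\[
V^+w^+-\gamma V^-w^-=\mathcal V^*w-[V](M^+-M^+M^{-1}M^+)[V]\dot\eta .
\]
Direct differentiation gives $\dot{\mathcal N}^\pm=V^\pm w^\pm+V^\pm B_x^\pm\dot\eta+B^\pm\dot q_x$. In the equation for $w$, the term $B\dot q_x$ is cancelled by the first row of $\mathcal L$, and \eqref{conj} follows.
\end{proof}

We iterate \eqref{shape} at $\eta=0$. This shows that each Taylor coefficient of $q$ and $\mathcal N$ is a finite combination of products, of $\p_x$, and of the multipliers $k\coth k$, $|k|$, $1/m_0$. The symbols are even, because $q$ and $\mathcal N$ commute with $x\mapsto-x$. Up to terms that contain a derivative,
\begin{equation}\label{quad}
\text{the quadratic parts of $q$ and $\mathcal N$ are $\eta u$ and $\tfrac12u^2$.}
\end{equation}

\subsection{The regularized system}
For $0<\nu\le\ve\delta^2$ we consider
\begin{equation}\label{reg}
\p_tU=X(U)-\nu\p_x^4U .
\end{equation}
Since $X$ has order $2$, this is a semilinear parabolic system. It has a local solution, continuous for $\|\cdot\|_N$ and smooth for $t>0$. The solution can be continued as long as $\|U\|_N\le R\ve$.

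Until the end of Section \ref{S5}, $U$ is such a solution on an interval $[0,t_1]$ with $t_1\le T/(\ve\delta^2)$, and we assume that
\begin{equation}\label{boot}
\|U\|_N\le R\ve,\qquad\|u-\eta\|_{N-1}\le R\ve\delta,\qquad\frac{\gamma}{1+\gamma}|\eta|_{L^\infty}^2\le2\sqrt{\fk_*\sigma}.
\end{equation}
The last inequality is $\fk(\zeta)\le\fk_*$.

\begin{lemma}\label{Lcoef}
For $f\in\{\eta,V^+,V^-\}$ and $|\alpha|\le J$,
\begin{gather}
\|\p_{t,x}^\alpha f\|_1+\delta^{-1}\|\p_{t,x}^\alpha B^\pm\|_1\lesssim\ve\delta^{|\alpha|},\label{coef1}\\
\|Zf\|_1\lesssim\ve\delta^2,\qquad|[V]-\eta|_{L^\infty}\lesssim\ve\delta.\label{coef2}
\end{gather}
The constant in \eqref{coef1} depends on $R$ only through a bound for $\ve^{-1}\|U\|_{N-1}$.
\end{lemma}

\begin{proof}
Each derivative $\p_x$ or $\p_t$ turns a series into a series whose symbols have one more factor $|\xi_1|$. This gives \eqref{coef1}. By \eqref{tame}, both $q-u$ and $\mathcal N$ are $O(\ve\delta)$. Thus \eqref{reg} and \eqref{boot} give $\|ZU\|_{N-5}\lesssim\ve\delta^2$, and $Zf=df(U)ZU$. Finally, the linear part of $[V]$ is $(1+O(|D|))u$.
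\end{proof}

\section{Symbolic analysis of the Dirichlet-Neumann operators}\label{S3}

In this section and the next, $P=1_{|D|\ge k_0}$. Every statement is made for each fixed $k_0>0$, with constants depending on $k_0$. Let $\vartheta=1+1/c$. For $|k|\ge k_0$ we have $c^2\sim a_0/|k|\ge2\sqrt\sigma$, and hence
\begin{equation}\label{weights}
|k|^{-1/2}+\ve+\sigma\lesssim c\lesssim|k|^{1/2},\qquad\ve\vartheta\lesssim1,\qquad\vartheta\lesssim|k|^{1/2}\lesssim\omega,\qquad\vartheta\omega\lesssim|k|^{3/2}.
\end{equation}
This is where $\sigma\gtrsim\ve^4$ is used.

Let $\fm$ be a weight, that is, a product of powers of $|k|,c,\vartheta,a_0$ and the parameters. A function $f(t,x,k)$ belongs to $\Gamma(\fm)$ if
\[
\|\p_k^j\p_{t,x}^\alpha f(t,\cdot,k)\|_1\lesssim\delta^{|\alpha|}|k|^{-j}\fm(k)\qquad(|k|\ge k_0,\ j+|\alpha|\le J).
\]
It belongs to $S(\fm)$ if $f=f_0(k)+f_1$, where $|f_0^{(j)}|\lesssim|k|^{-j}\fm$ and $f_1\in\Gamma(\ve\vartheta\fm)$. Since $\ve\vartheta\lesssim1$, these classes behave in the usual way under products and under powers of elliptic symbols. We use the Weyl paradifferential quantization
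\[
\widehat{T_fh}(k)=\int_{|k-k'|\le|k+k'|/20}\hat f\Big(k-k',\frac{k+k'}2\Big)\hat h(k')\,dk' .
\]
Then $T_f^*=T_{\bar f}$, and $T_f$ changes frequencies by a factor between $19/21$ and $21/19$. Singularities at $k=0$ therefore play no role after composition with $P$.

Let $\Delta_j$, $j\ge0$, be the inhomogeneous dyadic projectors. We write $A=O(\fm)$ if
\[
|\Delta_jPA\Delta_{j'}|_{L^2\to L^2}\lesssim\fm(2^j)2^{-J|j-j'|},
\]
and $A\equiv A'$ if $A-A'=O(\ve\delta^2|k|^{-J})$. For example, multiplication by any function $f$ in \eqref{coef1} satisfies $f\equiv T_f$, because $|k-k'|\gtrsim|k|+|k'|$ in the omitted region. By Young's inequality and the Sobolev inequality in $k$,
\begin{equation}\label{L2}
\|f(\cdot,k)\|_1+|k|\|\p_kf(\cdot,k)\|_1\lesssim\fm\quad\Longrightarrow\quad T_f=O(\fm).
\end{equation}

\begin{lemma}\label{Lcalc}
Let $f\in S(\fm)$, $g\in S(\fm')$ and $\{f,g\}=f_kg_x-f_xg_k$. Then $\{f,g\}\in\Gamma(\ve\delta\vartheta\fm\fm'/|k|)$, and
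\[
T_fT_g-T_{fg}=O\Big(\frac{\ve\delta\vartheta\fm\fm'}{|k|}\Big),\qquad T_fT_g-T_{fg+\frac1{2i}\{f,g\}}=O\Big(\frac{\ve\delta^2\vartheta\fm\fm'}{k^2}\Big).
\]
\end{lemma}

\begin{proof}
With $\bar k=(k+k')/2$, the Fourier kernel of $T_fT_g$ is, up to cutoffs,
\[
\int_{\xi+\xi'=k-k'}\hat f(\xi,\bar k+\xi'/2)\,\hat g(\xi',\bar k-\xi/2).
\]
Where $|\xi|+|\xi'|\le|\bar k|/100$, all cutoffs equal one and we use Taylor's formula at $\bar k$. Elsewhere we bound each term separately, using $1\lesssim(|\xi|+|\xi'|)/|\bar k|$. The two remainders thus carry one and two factors $(|\xi|+|\xi'|)/|\bar k|$ respectively. A factor $|\xi|^j$ with $j\ge1$ annihilates $f_0$, and it contributes $\ve\vartheta\delta^j\fm$ when applied to $f_1$. We conclude as for \eqref{L2}.
\end{proof}

Note that the terms of first order cancel in a symmetric product $T_fT_gT_f$.

\begin{prop}\label{PDN}
Let $m^+=k\coth(k(1+\eta))$ and $m=m^++\gamma|k|$. Then
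\[
M^-\equiv|D|,\qquad M^+\equiv T_{m^+},\qquad M^{-1}\equiv T_{1/m}.
\]
\end{prop}

\begin{proof}
\underline{Step 1.} The function $f^\pm=u^\pm+iq_x=\pm M^\pm q-Dq$ is the derivative along the interface of the holomorphic function $\Phi^\pm+i\Psi^\pm$. Reflect the lower layer across the bottom, and apply Cauchy's formula on the interface. This gives
\begin{equation}\label{cauchy}
(1-\operatorname{sgn}D)f^-=i\mathcal Cf^-,\qquad(1+\operatorname{sgn}D)f^+=2(1+i\eta_x)\mathcal E\overline{f^+}-i\mathcal Cf^+,
\end{equation}
where
\[
\mathcal Cf=\frac1\pi\p_x\int\log\Big(1+i\frac{\eta(x)-\eta(y)}{x-y}\Big)f(y)\,dy,\qquad
\mathcal Ef=\frac i{2\pi}\int\frac{f(y)\,dy}{x-y+i(2+\eta(x)+\eta(y))}.
\]
Write the difference quotient as $\int_0^1\eta_x(sx+(1-s)y)\,ds$ and expand the logarithm. Let $\xi_1,\dots,\xi_n$ be the frequencies of the factors $\eta_x$, and let $k'$ be that of $f$. The symbol of the $n$-th term has modulus $2|k|/n$ times the density of $\sum s_j\xi_j$ at $k$, where $s$ is uniform in $[0,1]^n$. This density is at most $1/\max|\xi_j|$, and it vanishes unless $|k|+|k'|\le\sum|\xi_j|$. So the symbol is bounded by $2$. On its support, $\sum|\xi_j|\gtrsim\la k\ra+\la k'\ra$ when $|k|\ge k_0$. It follows that $\mathcal C\equiv0$. As $M^-$ is a real operator, \eqref{cauchy} gives $M^-\equiv|D|$.

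\underline{Step 2.} Let $e_0=e^{-k(1+\eta)}$. Since $i/w=\int_0^\infty e^{ikw}dk$ for $\operatorname{Im}w>0$, the Fourier kernel of $\mathcal E$ is
\[
\int_{\xi+\xi'=k-k'}1_{k''>0}\,\hat e_0(\xi,k'')\,\hat e_0(\xi',k''),\qquad k''=\bar k+\frac{\xi'-\xi}2 .
\]
Expand at $k''=\bar k$ as in Lemma \ref{Lcalc}. The term of first order is antisymmetric in $(\xi,\xi')$, so it vanishes. Therefore $\mathcal E\equiv T_{e_0^2}$ on positive output frequencies. On these frequencies \eqref{cauchy} becomes
\[
(1-T_{e_1})M^+\equiv(1+T_{e_1})D,\qquad e_1=(1+i\eta_x)e_0^2 .
\]
Apply $T_{1/(1-e_1)}$. The Poisson brackets vanish, and the remainders are smoothing because $e_1$ decays exponentially in $k$. With $e_2=(1+e_1)/(1-e_1)$, we obtain
\[
M^+\equiv T_{e_2}D=T_{ke_2+\frac i2\p_xe_2}.
\]
Up to exponentially decaying terms of size $\eta_x^2$,
\[
e_2=\coth(k(1+\eta))+\frac{i\eta_x}{2\sinh^2(k(1+\eta))}.
\]
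The terms linear in $\eta_x$ cancel in $ke_2+\frac i2\p_xe_2$, and those with $\eta_{xx}$ or $\eta_x^2$ are $O(\ve\delta^2)$. This proves $M^+\equiv T_{m^+}$ on positive frequencies. Negative frequencies follow by conjugation.

\underline{Step 3.} Since $m-(1+\gamma)|k|$ decays exponentially, Lemma \ref{Lcalc} gives $T_{1/m}M\equiv1$. Multiply on the right by $M^{-1}$.
\end{proof}

\section{Quasilinearization of the system}\label{S4}

Define the real symbols
\[
g=\frac{k^2}m,\qquad a=\mathfrak a+\sigma\mathcal Kk^2-\frac{\gamma|k|m^+}m[V]^2,\qquad b=k\Big(V^+-\frac{\gamma|k|}m[V]\Big).
\]
We have $\ve^2|k|\sim\ve^2a_0/c^2\lesssim\ve\vartheta a_0$. Lemma \ref{Lcoef} therefore gives $g\in S(|k|)$, $a\in S(a_0)$ and $b\in\Gamma(\ve|k|)\subset S(\omega)$. Moreover $|k|m^+/m\le|k|/(1+\gamma)+C$ and $2\sqrt\sigma|k|\le a_0$. By \eqref{boot} and \eqref{coef2},
\begin{equation}\label{ell}
a\ge(1-\sqrt{\fk_*}-C\delta)\,a_0\ge\tfrac12(1-\sqrt{\fk_*})\,a_0 .
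\end{equation}
This is the only use of Kelvin's criterion.

\begin{prop}\label{Ppara}
There is a real symbol $b_1\in\Gamma(\ve\delta)$, even in $k$, with the following property. Let $\mathcal B^\sharp(\dot\eta,\dot u)=(\dot\eta,\p_x^{-1}\dot u-T_B\dot\eta)$, and define $\mathcal L^\sharp$ by
\begin{equation}\label{sharp}
\mathcal B^\sharp(\p_t-\mathcal L^\sharp)=\Big[\p_t-\begin{pmatrix}T_{b_1-ib}&T_g\\-T_a&T_{-b_1-ib}\end{pmatrix}\Big]\mathcal B^\sharp .
\end{equation}
Then $\|P(X(U)-\mathcal L^\sharp U)\|_N\lesssim\ve^2\delta^2$.
\end{prop}

\begin{proof}
\underline{Step 1.} Proposition \ref{PDN}, Lemma \ref{Lcalc} and \eqref{weights} give
\begin{gather*}
-\p_x\mathcal V=T_{b_1-ib}+O(\ve\delta^2),\qquad\mathcal V^*\p_x=T_{b_1+ib}+O(\ve\delta^2),\\
-\p_xM^{-1}\p_x\equiv T_g,\qquad\mathcal A=T_a+O(\ve\delta^2c).
\end{gather*}
Here $b_1$ collects the Poisson brackets. It is real because each product consists of $\p_x$ and of operators with real symbols. There are no terms of first order in $\mathcal A$, since all its products are symmetric. We also used the identity $DT_fD=T_{k^2f+f_{xx}/4}$.

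Since $\ve^2\la k\ra\lesssim a_0$, the operators $\mathcal B^{\pm1}$ are bounded in the variables $\mathbf U$. Comparing \eqref{conj} with \eqref{sharp}, we find that in these variables $P(\mathcal L-\mathcal L^\sharp)$ has norm $\lesssim\ve\delta^2$ on $L^2$ and on $H^1$.

\underline{Step 2.} Let $P'=1_{|D|\ge k_0/2}$. For an operator $A$, set
\[
A_{(N)}=N\p_xAP'\p_x^{N-1}-(N-1)AP'\p_x^N .
\]
By Step 1, $\|P(\mathcal L-\mathcal L^\sharp)_{(N)}U\|_0\lesssim\ve^2\delta^{N+2}$.

The $n$-th symbol of $\p_x^NX(U)-\mathcal L_{(N)}U$ is that of $X$, multiplied by $i^N$ and by
\[
k^N-\sum_{j:\,|\xi_j|\ge k_0/2}\big(Nk\xi_j^{N-1}-(N-1)\xi_j^N\big).
\]
Let $|k|\ge k_0$. This factor vanishes for $n=1$, and it is $O(n^{N+2}|\xi_1|^{N-2}|\xi_2|^2)$ for $n\ge2$. Indeed, if $|\xi_1|\ge k_0/2$, apply Taylor's formula to the term $j=1$ and bound the other terms directly. If $|\xi_1|<k_0/2$, then $|\xi_1|\le n|\xi_2|$ and the bound is immediate. Also $\la\xi_1\ra\lesssim n|\xi_1|$. Since $X$ has order $2$, Young's inequality gives
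\[
\|P(\p_x^NX(U)-\mathcal L_{(N)}U)\|_0\lesssim\ve^2\delta^{N+2}.
\]

Finally, the kernel of $P(\p_x^N\mathcal L^\sharp-\mathcal L^\sharp_{(N)})$ is that of $P\mathcal L^\sharp$, multiplied by $O((k-k')^2|k|^{N-2})$. As in Lemma \ref{Lcalc}, this operator is $O(\ve\delta^2\vartheta\omega|k|^{N-2})=O(\ve\delta^2|k|^N)$ in the variables $\mathbf U$. Adding the three estimates completes the proof.
\end{proof}

We now reduce the system to one equation. By \eqref{ell}, we may define
\[
p=(a/g)^{1/4}\in S(c^{1/2}),\qquad\Omega=\sqrt{ag}\in S(\omega),\qquad\lambda=\Omega+b,
\]
and
\[
b_2=b_1+\frac{p_t+\{b,p\}}p\in\Gamma(\ve\delta\vartheta),\qquad h=\frac{ib_2}{2\Omega}\in\Gamma(\ve\delta\vartheta/\omega).
\]
With $(\eta,\varphi)=\mathcal B^\sharp U$, let
\[
z=T_p\eta+iT_{1/p}\varphi,\qquad\mathcal TU=z+T_h\bar z,\qquad\fw_0=(|k|/\delta)^N\omega^{1/2}.
\]
Since $\omega c\sim a_0$ and $\omega/c=|k|$, we have $\|P\fw_0(D)z\|_0\lesssim\|U\|_N$.

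\begin{prop}\label{Pscalar}
We have $(\p_t+iT_\lambda)\mathcal TU=-\nu\mathcal T\p_x^4U+F$, where $\|P\fw_0(D)F\|_0\lesssim\ve^2\delta^2$.
\end{prop}

\begin{proof}
By Proposition \ref{Ppara}, it suffices to compute with the equation $\p_tU=\mathcal L^\sharp U$, modulo operators $O(\ve\delta^2)$ acting on $z$ and $\bar z$. Put $z_1=T_p\eta$ and $z_2=T_{1/p}\varphi$. All the remainders from Lemma \ref{Lcalc} below are $O(\ve\delta^2\vartheta\omega/k^2)$ or $O(\ve\delta^2\vartheta/|k|)$. They can be dropped by \eqref{weights}.

The operators $T_p$ and $T_{1/p}$ are inverse to each other up to $O(\ve\delta^2\vartheta/k^2)$. The symmetric products $T_pT_gT_p$ and $T_{1/p}T_aT_{1/p}$ both reduce to $T_\Omega$. Also, $T_pT_{-ib}T_{1/p}$ reduces to $T_{-ib+\{b,p\}/p}$. Hence
\[
\p_tz_1=T_{b_2-ib}z_1+T_\Omega z_2,\qquad\p_tz_2=T_{-b_2-ib}z_2-T_\Omega z_1 .
\]
That is, $\p_tz=-iT_\lambda z+T_{b_2}\bar z$ and $\p_t\bar z=-iT_{b-\Omega}\bar z+T_{b_2}z$. It follows that
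\[
(\p_t+iT_\lambda)(z+T_h\bar z)=T_{b_2+2i\Omega h}\bar z+T_{h_t}\bar z+T_hT_{b_2}z .
\]
The first term vanishes. The other two operators are $O(\ve\delta^2\vartheta/\omega)=O(\ve\delta^2)$.
\end{proof}

\section{A priori estimates}\label{S5}

\subsection{Low frequencies}
Let $\chi$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Write $\chi_\rho=\chi(D/\rho)$. We fix a small $\rho>0$ that depends only on $\gamma$ and $K$.

\begin{prop}\label{Plow}
If $T$ and $\delta$ are small in terms of $R$, then on $[0,t_1]$,
\[
\|1_{|D|\le\rho/2}U\|_N+\delta^{-1}\|1_{|D|\le\rho/2}(u-\eta)\|_{N-1}+\|U\|_{N-1}\le C_0\ve .
\]
\end{prop}

The right-moving and left-moving components are
\[
r=\tfrac12\big(\eta+(a_0m_0)^{-1/2}(D)u\big),\qquad l=\tfrac12\big(\eta-(a_0m_0)^{-1/2}(D)u\big).
\]
The linear part of \eqref{sys} is $r_t=-c(D)r_x$, $l_t=c(D)l_x$, and $c=1-\frac\gamma2|k|+O(k^2)$. We need three pieces of terminology.

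\emph{Regular symbols.} Let $\Sigma_n=\{\xi\in\R^n:\sum\xi_j=0\}$ and $|\xi|=\max|\xi_j|$. We regard the symbol of an $(n-1)$-linear operator as a function on $\Sigma_n$. A symbol is \emph{regular of degree $d$} if the following holds for $\xi\ne0$ in bounded sets.
\begin{itemize}
\item On $\Sigma_3$: it is continuous, it is smooth up to the boundary in each of the six sectors cut out by the lines $\xi_j=0$, and $|\p^\alpha\mathsf m|\lesssim|\xi|^{d-|\alpha|}$ there.
\item On $\Sigma_4$: it is locally Lipschitz, and $|\mathsf m|+|\xi||\nabla\mathsf m|\lesssim|\xi|^d$.
\end{itemize}
Composing two bilinear operators with regular symbols of degrees $d,d'\ge1$ gives a regular symbol of degree $d+d'$. By the discussion before \eqref{quad}, each quadratic or cubic symbol of the fluxes in \eqref{sys} is a constant plus an even regular symbol of degree $1$.

\emph{Index.} We give $r$ the index $1$. We give $l$, and its modification $\ell$ below, the index $2$. If a multilinear expression has a symbol $O(|\xi|^d)$ with $d\ge0$, its index is $d$ plus the indices of its arguments. We write $O_W$ for any finite sum of quadratic and cubic operators with odd regular symbols and index at least $W$.

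\emph{Remainders.} We write $\Rem$ for any $F$ with $\|\chi_1F\|_{N-1}\lesssim\ve^2\delta^3$. By \eqref{tame}, this covers the terms of degree at least four in a series that contains a derivative. It also covers the terms with a factor $\nu$.

In a quadratic or cubic term with output frequency $|k|\le\rho'\le1$, we may apply $\chi_{4\rho'}$ to every argument at the cost of a remainder. Indeed, in the discarded part two arguments have frequency at least $\rho'/2$, so its norm $\|\cdot\|_0$ is $\lesssim\ve\delta^N\cdot\ve\delta^2$. We do this without further mention.

\begin{lemma}\label{Lslave}
There is an operator $S(r)$, the sum of a multiple of $r^3$ and a quadratic operator with an even regular symbol of degree $1$, such that $\ell=l-\frac18(\chi_1r)^2+S(\chi_1r)$ satisfies
\begin{equation}\label{rl}
\begin{aligned}
Zr&=(1-c(D))r_x-\tfrac34\p_x(r^2)+O_4+\Rem,\\
Z\ell&=(1+c(D))\ell_x-\tfrac12\p_x(r\ell)+O_5+\Rem .
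\end{aligned}
\end{equation}
Here $O_4$ and $O_5$ are expressed in terms of $r$ and $\ell$.
\end{lemma}

\begin{proof}
By \eqref{quad}, the first equation holds and
\[
Zl=(1+c(D))l_x+\p_x\big(-\tfrac14r^2-\tfrac12rl+S_0(r)\big)+O_5+\Rem,
\]
where $S_0$ is of the same type as $S$. We have $r\,\p_x|D|r=\p_xS_1(r)$, where $S_1$ has the symbol $(\xi_1|\xi_1|+\xi_2|\xi_2|)/(2\xi_1+2\xi_2)$. This symbol is even and regular of degree $1$. Therefore
\[
Z(\chi_1r)^2=\p_x(\gamma S_1(r)-r^3)+O_5+\Rem,\qquad ZS(\chi_1r)=O_5+\Rem .
\]
Now express $l$ through $\ell$ and $r$; this does not lower any index. The remaining terms of index less than $5$ that involve only $r$ cancel if
\[
2S=S_0-\tfrac\gamma8S_1-\tfrac\gamma{16}|D|(r^2)+\tfrac1{16}r^3 .\qedhere
\]
\end{proof}

By \eqref{boot}, $\|\chi_1r\|_N\lesssim\ve$ and $\|\chi_1\ell\|_{N-1}\lesssim\ve\delta$. A \emph{form} is an expression
\[
\mathcal F(\mathsf m)=2\pi\delta\int_{\Sigma_n}\mathsf m(\xi)\prod_j\hat f_j(\xi_j),\qquad f_j\in\{r,\ell\},
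\]
with $\mathsf m$ supported in $|\xi|\le\frac12$. Set $\beta=\ve/\delta\le K$. An argument of index $\iota$ satisfies $\||D|^j\chi_1f\|_0\lesssim\beta\delta^{\min\{j+\iota,N+1\}}$.

Suppose that $|\mathsf m|\lesssim|\xi|^{d-e}|\xi_3|^e$, where $e\in\{0,1\}$ and $\xi_3$ is the third largest frequency. Put the two largest frequencies in $L^2$, share the $d-e$ derivatives between them, and put the other factors in $\mathcal FL^1$. If the form has index at least $W$, we get
\begin{equation}\label{form}
|\mathcal F(\mathsf m)|\lesssim\beta^n\delta^{\min\{W,\ 2N+n+e\}}.
\end{equation}
If one argument is replaced by a remainder, this bound gains the factor $\ve\delta^2=\beta\delta^3$.

\begin{lemma}\label{Lnf}
Let $W\le2N+2$. Let $G$ be a finite sum of forms with at least three arguments and index at least $W+3$, supported in $|\xi|\le4\rho$. Suppose that its cubic and quartic symbols are odd and regular. Then
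\[
\Big|\int_0^tG\,dt'\Big|\lesssim(\ve+\ve\delta^2t)\,\beta^2\delta^W .
\]
\end{lemma}

\begin{proof}
Call a term \emph{admissible} if it is $O(\beta^3\delta^{W+3})$. By \eqref{form}, forms of index at least $W+3$ are admissible if $n\ge5$, if $n=4$ and $e=1$, or if $W<2N$. So assume $W\ge2N$. We show that, up to admissible terms, $G$ is the time derivative of a sum of forms with $n\ge3$ and index at least $W+1$. Such forms are $O(\ve\beta^2\delta^W)$, so this proves the lemma.

Let $\varpi(k)=kc(k)$ and $\Phi=\sum_j\mp\varpi(\xi_j)$, with the sign $-$ for $r$ and $+$ for $\ell$. By \eqref{rl}, the derivative of $\mathcal F(\mathsf m)$ consists of $\mathcal F(i\Phi\mathsf m)$, of terms with a remainder, and of forms with more arguments whose index is larger by at least two.

\underline{Step 1.} \emph{Cubic terms.} In this step the frequencies are not ordered by size. For $\xi_1,\xi_2\ge0$,
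\[
\sum_j\varpi(\xi_j)=-\int_0^{\xi_1}\!\!\int_0^{\xi_2}\varpi''(s+s')\,ds'\,ds=\xi_1\xi_2(\gamma+O(|\xi|)).
\]
So if the three arguments are equal, $\Phi$ is $\xi_1\xi_2\xi_3/|\xi|$ times a factor that is smooth in each sector and bounded away from zero. If $f_1=f_2\ne f_3$, then $\Phi=\pm\xi_3(2+O(|\xi|))$, with the same smoothness.

Let $\mathsf n$ be a cubic symbol of $G$, symmetrized in equal arguments. Consider a line on which $\Phi$ vanishes, say $\xi_3=0$. Then $f_1=f_2$. The reflection $(\xi_1,\xi_2,\xi_3)\mapsto(-\xi_2,-\xi_1,-\xi_3)$ fixes this line and changes the sign of both $\mathsf n$ and $\Phi$. Thus $\mathsf n$ vanishes on the line, and $\mathsf n/(i\Phi)$ is smooth in each sector and continuous across the line. This quotient is even and regular, and its degree is lower than that of $\mathsf n$ by at most two.

Subtracting $\frac d{dt}\mathcal F(\mathsf n/(i\Phi))$ from $G$ removes the cubic term. The new terms have index at least $W+3$, and the new quartic symbols are odd and regular.

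\underline{Step 2.} \emph{Quartic terms.} Let $\mathsf n$ be a symmetrized quartic symbol of degree $d$, and order the frequencies by size. The region $|\xi_3|\ge|\xi_1|/10$ is admissible, since we may take $e=1$ there. In the remaining region there are two cases.

If $f_1=f_2$, oddness and symmetry give $\mathsf n(\xi_1,-\xi_1,0,0)=0$. Hence $|\mathsf n|\lesssim|\xi|^{d-1}|\xi_3|$, and this part is admissible.

If $f_1\ne f_2$, then $|\Phi|\ge|\xi|$. We subtract the derivative of the form whose symbol is $\mathsf n/(i\Phi)$ in this region and zero elsewhere. This form has index at least $W+2$. The new terms have at least five arguments and are admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plow}]
Put $r_\rho=\chi_\rho r$ and $\ell_\rho=\chi_\rho\ell$. Equations \eqref{rl} remain true with $r_\rho,\ell_\rho$ on the left and in the explicit terms, because the symbols of the differences vanish near the origin. In particular,
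\[
Zr_\rho=\p_x\big(\tfrac\gamma2|D|r_\rho-\tfrac34r_\rho^2\big)-i\varpi_1(D)r_\rho+O_4+\Rem,\qquad\varpi_1=\varpi-k+\tfrac\gamma2k|k| .
\]

For $0\le j\le N$, let $I_j=\|L_{3r_\rho/(2\gamma)}^j\Pi r_\rho\|_0^2$. This is a sum of forms of index $W=2j+2$. It is invariant under translations and under the flow of the first term above. The term with $\varpi_1$ preserves its quadratic part. Hence $\frac d{dt}I_j$ is a sum of forms with $n\ge3$ and index at least $W+3$, plus admissible terms.

We check the regularity required in Lemma \ref{Lnf}. The conservation law forces the symmetrized cubic symbol of $I_j$, before cutoffs, to be a multiple of $\sum\xi_i^{2j+1}/\sum\xi_i|\xi_i|$. This is $|\xi|$ times an even polynomial, so it is even and regular. The quartic symbol of $I_j$ contributes to the quartic terms only through its product with $\sum\varpi_1(\xi_i)=O(|\xi|^2|\xi_3|)$, and that contribution is admissible. So Lemma \ref{Lnf} applies.

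For $j\in\{0,N-1\}$, let
\[
I_j'=\|\p_x^j\ell_\rho\|_0^2-\frac{\pi\delta}2\int_{\Sigma_3}\frac{\xi_1^{2j+1}+\xi_2^{2j+1}}{\xi_1+\xi_2}\,\hat\ell_\rho(\xi_1)\hat\ell_\rho(\xi_2)\hat r_\rho(\xi_3),\qquad W=2j+4 .
\]
The cubic symbol is a polynomial, and the cubic term has index $W+1$. We differentiate using \eqref{rl}. The term $2\p_x\ell_\rho$ acting in the cubic part cancels the term $-\frac12\p_x(r_\rho\ell_\rho)$ acting in the quadratic part. All other terms are admissible or satisfy the hypotheses of Lemma \ref{Lnf}.

Each of these functionals is at most $C_0\beta^2\delta^W$ at $t=0$, and it varies by at most $C(\ve+T)\beta^2\delta^W$. We apply \eqref{coer} to $f=\frac3{2\gamma\delta}r_\rho(\cdot/\delta)$. For small $T$ and $\delta$, we obtain
\[
\|r_\rho\|_N\le C_0\ve,\qquad\|\ell_\rho\|_{N-1}\le C_0\ve\delta .
\]
The frequencies $|k|\ge\rho/2$ and the difference $l-\ell$ contribute at most $C\ve\delta$ to $\|U\|_{N-1}$. Hence $\|U\|_{N-1}\le C_0\ve$. This in turn gives $\|l-\ell\|_{N-1}\le C_0\ve^2$, and so $\|\chi_\rho l\|_{N-1}\le C_0\ve\delta$. The remaining claims follow, since $u-\eta=O(|D|)r+O(1)l$ on bounded frequencies.
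\end{proof}

\subsection{High frequencies}

\begin{lemma}\label{Lweight}
Let $k_1=\min\{\rho/8,\gamma/(64K)\}$. There is a real symbol $\fw\in S(\fw_0)$ that vanishes for $|k|\le k_1/4$, is comparable to $\fw_0$ for $|k|\ge2k_1$, and satisfies
\[
T_{\fw_t+\{\lambda,\fw\}}=O(\ve\delta^2\fw_0).
\]
\end{lemma}

\begin{proof}
We first locate the frequencies whose group velocity is close to one. For $k>0$ we have $0\le km_0'\le m_0$ and $1+\gamma k\le m_0\le1+2k$. Hence
\[
\omega'\ge\frac c2,\qquad(\omega')^2\le\frac{(1+2\sigma k^2)^2}{a_0m_0}\le\frac{1+4\sigma k^2}{1+\gamma k}.
\]
If $\sigma k\le\gamma/8$, then $c\le1$ and $(\omega')^2\le(1+\gamma k/2)/(1+\gamma k)$. If $\sigma k\ge48K$, then $c\ge4$. For $k<0$ we have $\omega'\le-c/2$. Thus
\begin{equation}\label{nonres}
|\omega'(k)-1|\gtrsim1+c(k)\qquad\text{if }|k|\ge k_0\text{ and }\sigma k\notin[\gamma/8,48K].
\end{equation}

Choose a smooth function $F(k)$ with $|F^{(j)}|\lesssim|k|^{-j}\fw_0$. We require that $F=0$ for $|k|\le k_1/2$, that $F\sim\fw_0$ for $|k|\ge k_1$, and that $F$ is constant for $\sigma k\in[\gamma/32,200K]$.

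We have $\lambda-\omega\in\Gamma(\ve\vartheta\omega)$ and $\vartheta\omega=|k|(1+c)$. Let $|k|\ge k_1/8$ and $\sigma k\notin[\gamma/16,100K]$. By \eqref{nonres} and the implicit function theorem, the equation
\[
\omega(\kappa)-\kappa=\lambda(t,x,k)-k
\]
has a solution with $\kappa-k\in\Gamma(\ve|k|)$. Put $\fw=F(\kappa)$ for these $k$, and $\fw=F(k)$ for the others. The two definitions agree near the junctions, where $F$ is locally constant.

Locally, $\fw$ is a function of $\lambda-k$. Therefore $\{\lambda,\fw\}=\fw_x$, and
\[
\fw_t+\{\lambda,\fw\}=Z\fw=\frac{F'(\kappa)}{\omega'(\kappa)-1}\,Z\lambda .
\]
The symbol $\lambda$ is a function of $k,\eta,V^\pm,\mathfrak a,\mathcal K$. Its derivatives with respect to $\eta,\mathfrak a,\mathcal K$ are $O(\omega+|k|)$. Those with respect to $V^\pm$ are $O(|k|+\ve k^2/\omega)=O(|k|)$. By Lemma \ref{Lcoef},
\[
\|Z\lambda\|_1+|k|\|\p_kZ\lambda\|_1\lesssim\ve\delta^2|k|(1+c).
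\]
We conclude by \eqref{nonres} and \eqref{L2}.
\end{proof}

\begin{prop}\label{Phigh}
If $T$ and $\delta$ are small in terms of $R$, then $\|1_{|D|\ge\rho/2}U\|_N\le C_0\ve$ on $[0,t_1]$.
\end{prop}

\begin{proof}
Let $y=T_\fw\mathcal TU$. By Proposition \ref{Plow}, Lemma \ref{Lcoef} and \eqref{ell}, the seminorms and ellipticity constants of $p$ and $\fw$ do not depend on $R$. The terms with $T_B$ and $T_h$ in $\mathcal T$ have relative size $O(\delta)$. We invert $T_\fw$ on $|k|\ge4k_1$ by Lemma \ref{Lcalc}, take real and imaginary parts, and invert $T_{p^{\pm1}}$. This gives
\begin{equation}\label{equiv}
\|y\|_0\le C_0\|U\|_N,\qquad\|1_{|D|\ge\rho/2}U\|_N\le C_0\|y\|_0+C\ve\delta .
\end{equation}
For $t>0$, the same argument with one more derivative gives $\|\p_xU\|_N\lesssim\|\p_xy\|_0+\ve$.

By Lemma \ref{Lcalc}, $i[T_\lambda,T_\fw]=T_{\{\lambda,\fw\}}+O(\ve\delta^2\fw_0)$. Proposition \ref{Pscalar} and Lemma \ref{Lweight} then give
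\[
(\p_t+iT_\lambda+\nu\p_x^4)y=\nu[\p_x^4,T_\fw\mathcal T]U+F_1,\qquad\|F_1\|_0\lesssim\ve^2\delta^2 .
\]
The operator $T_\lambda$ is symmetric, and the commutator costs three derivatives. Hence
\[
\frac12\frac d{dt}\|y\|_0^2+\nu\|\p_x^2y\|_0^2\lesssim\nu(\|\p_xy\|_0+\ve)\|\p_x^2y\|_0+\ve^3\delta^2 .
\]
By interpolation and $\nu\le\ve\delta^2$, we get $\frac d{dt}\|y\|_0^2\lesssim\ve^3\delta^2$. So $\|y\|_0^2\le(C_0+CT)\ve^2$, and \eqref{equiv} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

\underline{Step 1.} \emph{Uniform bounds.} On the frequencies $|k|\ge\rho/2$ we have $\|u-\eta\|_{N-1}\le C_0\delta\|U\|_N$. Propositions \ref{Plow} and \ref{Phigh} therefore give the first two bounds of \eqref{boot} with $C_0$ in place of $R$. We choose $R=2\max\{C_0,K\}$, and then $T$ and $\mu_0$. By continuity, the solution $U_\nu$ of \eqref{reg} exists and satisfies \eqref{boot} on an interval $[0,t_\nu]$. Either $t_\nu=T/(\ve\delta^2)$, or the Kelvin number equals $\fk_*$ at time $t_\nu$.

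\underline{Step 2.} \emph{Differences.} From now on the parameters are fixed, and constants may depend on them. The proof of Lemma \ref{Llin} shows that $dX(U)=-\p_x\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\mathcal Q(U)$. The operator $\mathcal Q(U)$ is symmetric, with quadratic form
\[
\la M^{-1}w,w\ra+2\la\mathcal V\dot\eta,w\ra+\la(\mathcal A-B_t)\dot\eta,\dot\eta\ra .
\]
This form is bounded on $Y=H^1\times H^{-1/2}$, and it depends smoothly on $U$ in the norm $\|\cdot\|_{N-4}$. Since $\sigma>0$, it becomes coercive after adding $C|\dot\eta|_{L^2}^2$.

Let $\dot U=U_\nu-U_{\nu'}$ and $\bar{\mathcal Q}=\int_0^1\mathcal Q(U_{\nu'}+s\dot U)\,ds$. Then
\[
\p_t\dot U=-\p_x\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\bar{\mathcal Q}\dot U+O(\nu+\nu')\quad\text{in }Y.
\]
The first term is orthogonal to $\bar{\mathcal Q}\dot U$, and it contributes $O(|\dot U|_Y^2)$ to $\frac d{dt}|\dot\eta|_{L^2}^2$. Gr\"onwall's lemma for $\la\bar{\mathcal Q}\dot U,\dot U\ra+C|\dot\eta|_{L^2}^2$ gives $|\dot U|_Y\lesssim\nu+\nu'$.

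\underline{Step 3.} \emph{The limit.} The functions $U_\nu$ are uniformly Lipschitz in time for the norm $\|\cdot\|_{N-4}$. Hence $t_\nu$ is bounded below, and it converges along a sequence $\nu\to0$. By Step 2 and interpolation, $U_\nu$ converges uniformly for $\|\cdot\|_{N-1}$. The limit solves \eqref{sys} and inherits the bounds and the alternative of Step 1. Uniqueness follows from Step 2 with $\nu=\nu'=0$ and a continuity argument. Undoing the rescaling gives the theorem. Its last assertion follows from \eqref{bound} and $|\zeta|_{L^\infty}\le|\zeta|_{H^1}$. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S7}

\subsection{Stability of the Benjamin-Ono flow}
Gr\"onwall's lemma would lose a factor $e^{C\ve t}$. We avoid this with the explicit formula.

On $\Pi L^2$, let $X^*$ act as $i\p_\xi$ on the Fourier side, and let $I_+h=2\pi\hat h(0^+)$. Let $f$ be an $H^2$ solution of \eqref{BO1} with datum $f_0$. For $\operatorname{Im}z>0$, set
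\[
(\Omega_fh)(z)=\frac1{2\pi i}I_+\big[(X^*-2\tau L_{f_0}-z)^{-1}h\big].
\]
We use the following facts from \cite[Section 3]{Ge}; see also \cite[Lemma 4.1 and its proof]{GGM}. The operator $\Omega_f$ is unitary on $\Pi L^2$, and
\[
\Omega_f\Pi f_0=\Pi f(\tau),\qquad\Omega_fL_{f_0}=L_{f(\tau)}\Omega_f .
\]

\begin{lemma}\label{Llip}
Let $s\ge1$ be an integer. Let $f,g$ solve \eqref{BO1} with data in a bounded subset of $H^{s+2}$. Then for $\tau\ge0$,
\[
|f(\tau)-g(\tau)|_{H^s}\lesssim(1+\tau|g_0|_{H^{s+2}})\,|f_0-g_0|_{H^{s+1}}.
\]
\end{lemma}

\begin{proof}
By \eqref{coer}, both solutions stay bounded in $H^{s+2}$, and $|g(\tau)|_{H^{s+2}}\lesssim|g_0|_{H^{s+2}}$. For $j\le s+1$ and large $C$, we have $|(L_{f(\tau)}+C)^jh|_{L^2}\sim|h|_{H^j}$. So $\Omega_f^{\pm1}$ and $\Omega_g^{\pm1}$ are bounded on $\Pi H^j$, uniformly in $\tau$.

Let $G=\Pi g(\tau)$ and $G_z(x)=(G(x)-G(z))/(x-z)$. The first resolvent identity gives $\Omega_g(X^*-2\tau L_{g_0}-z)^{-1}\Pi g_0=G_z$. The second resolvent identity then gives
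\[
\Pi(f-g)(\tau,z)=\big(\Omega_f\Pi(f_0-g_0)\big)(z)-2\tau(AG_z)(z),\qquad Ah=\Omega_f\Pi\big((f_0-g_0)\Omega_g^{-1}h\big).
\]
For $j\le s$, Sobolev's inequality gives $|\p_x^jAh|_{L^\infty}\lesssim|f_0-g_0|_{H^{s+1}}|h|_{H^{j+1}}$. Moreover $\hat G_z(\xi)=i\int_0^\infty e^{iz\xi'}\hat G(\xi+\xi')\,d\xi'$ for $\xi>0$. By Plancherel's theorem, uniformly in $\operatorname{Im}z>0$,
\[
\int|\p_z^{j'}G_z|_{H^{j+1}}^2\,d\operatorname{Re}z\lesssim|G|_{H^{j+j'+3/2}}^2 .
\]
We differentiate $(AG_z)(z)$ at most $s$ times and combine these two bounds.
\end{proof}

Now let $f\in C([0,\tau];H^{s+3})$ solve \eqref{BO1} with an additional source $F$. Suppose that $f$ and $g_0$ are $O(\beta)$ in $H^{s+3}$, with $\beta\lesssim1$. Let $\mathcal S$ be the flow of \eqref{BO1}. Then $|f(\tau'+h)-\mathcal S(h)f(\tau')|_{H^{s+1}}=h|F(\tau')|_{H^{s+1}}+o(h)$. So Lemma \ref{Llip} bounds the increments of $\tau'\mapsto\mathcal S(\tau-\tau')f(\tau')$, and we obtain
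\begin{equation}\label{forced}
|f(\tau)-g(\tau)|_{H^s}\lesssim(1+\beta\tau)\Big(|f(0)-g_0|_{H^{s+1}}+\int_0^\tau|F|_{H^{s+1}}\Big).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
We return to the variables of \eqref{IWW}. By \eqref{tame}, \eqref{quad} and \eqref{bound},
\begin{equation}\label{bous}
\p_t\zeta+\p_x\mathsf q=0,\qquad\mathsf q=v-\gamma\delta|D|v+\ve\zeta v+O(\mu),\qquad\p_tv+\p_x\big(\zeta+\tfrac\ve2v^2+O(\mu)\big)=0 .
\end{equation}
Here $\mathsf q$ is the rescaled flux $q$, and the errors are measured in $H^{N-3}$. Let
\[
\fd=v-\zeta-\tfrac\gamma2\delta|D|\zeta+\tfrac\ve4\zeta^2,\qquad\tilde\zeta=\zeta+\tfrac12\fd .
\]
By \eqref{bound}, $\fd=O(\delta)$ in $H^{N-1}$. Write $\mathrm{BO}(\zeta)$ for the left-hand side of \eqref{BO}. Substituting in \eqref{bous} gives, with errors in $H^{N-5}$,
\begin{equation}\label{cons}
\mathrm{BO}(\zeta)=-\p_x\fd+O(\mu),\qquad(\p_t-\p_x)\fd=O(\mu),\qquad\mathrm{BO}(\tilde\zeta)=O(\mu).
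\end{equation}
In particular, $|\fd(t)|_{H^{N-5}}\lesssim\fd_0+\mu t$.

The change of variables
\begin{equation}\label{change}
f(\tau,x)=\frac{3\beta}{2\gamma}\tilde\zeta(t,x+t),\qquad\tau=\frac\gamma2\delta t,\qquad\beta=\frac\ve\delta,
\end{equation}
transforms \eqref{BO} into \eqref{BO1}, and $\beta\tau\sim\ve t$. So \eqref{forced} with $s=N-7$ gives
\[
|\tilde\zeta-\zb|_{H^{N-7}}\lesssim(1+\ve t)(\fd_0+\mu t).
\]
Since $\ve\fd_0\lesssim\mu$, this proves \eqref{error} for $t\ge1$. For $t\le1$, we apply \eqref{forced} to the first equation of \eqref{cons} instead. \qed

\subsection{Proof of Theorem \ref{T3}}
Here $\beta\sim1$. The function $f$ in \eqref{change} solves \eqref{BO1} with a source $F=O(\delta)$. Its datum is $Q_1+O(\fd_0)$, where $Q_{\mathsf c}=2\mathsf c/(1+\mathsf c^2x^2)$. Under \eqref{change}, $\zb$ becomes $Q_1(x-\tau)$.

\underline{Step 1.} Let $\mathcal P(f)=\frac12\int f^2$ and $\mathcal H(f)=\int(\frac12f|D|f-\frac13f^3)$. System \eqref{IWW} conserves the momentum $\int\zeta v$ and the total energy \cite{BB,CGK}. The latter is $\frac12\int(\mathsf qv+\zeta^2)$ plus a capillary term of size $O(\mu)$. By \eqref{bous} and \eqref{bound}, the energy minus the momentum equals
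\[
\frac12\int\big((v-\zeta)^2-\gamma\delta\,v|D|v+\ve\zeta v^2\big)+O(\mu)=-\gamma\delta\Big(\frac{2\gamma}{3\beta}\Big)^2\mathcal H(f)+O(\mu).
\]
Also $\int\zeta v=\int\tilde\zeta^2+O(\delta)$. Hence $\mathcal P(f)$ and $\mathcal H(f)$ vary by only $O(\delta)$ over the whole interval.

\underline{Step 2.} We use the classical modulation argument with symplectic orthogonality conditions; see \cite{We,HZ}. While $f$ stays close to the translates of $Q_1$, the implicit function theorem gives
\[
f=(Q_{\mathsf c}+w)(\cdot-x_0),\qquad\la w,Q_{\mathsf c}\ra=\la w,xQ_{\mathsf c}\ra=0 .
\]
The operator $A_{\mathsf c}=|D|+\mathsf c-2Q_{\mathsf c}$ is coercive in $H^{1/2}$ on $\{Q_{\mathsf c},Q'_{\mathsf c}\}^\perp$ \cite{BBSSB,We}. It annihilates $Q_{\mathsf c}'$, and $\la Q_{\mathsf c}',xQ_{\mathsf c}\ra\ne0$. So it is also coercive on $\{Q_{\mathsf c},xQ_{\mathsf c}\}^\perp$.

The functional $\mathcal W=\mathcal H+\mathcal P^2/(2\pi)$ vanishes at every $Q_{\mathsf c}$, together with its gradient. Therefore
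\[
\mathcal W(f)=\tfrac12\la A_{\mathsf c}w,w\ra+O(|w|_{H^{1/2}}^3)\sim|w|_{H^{1/2}}^2,\qquad\mathcal P(f)=\pi\mathsf c+\tfrac12|w|_{L^2}^2 .
\]
By Step 1, $|w|_{H^{1/2}}^2+|\mathsf c-1|\lesssim\delta$. Thus the decomposition persists on the whole interval. Since $\zeta-\tilde\zeta=O(\delta)$, the second estimate of the theorem follows.

\underline{Step 3.} We have $|\frac d{d\tau}\mathcal W|\lesssim\delta|w|_{H^{1/2}}$ and $|\frac d{d\tau}\mathcal P|\lesssim\delta$. Hence $|w|_{H^{1/2}}+|\mathsf c-1|\lesssim\fd_0+\delta\tau$ as well. The equation for $w$ is
\[
\p_\tau w=\p_x(A_{\mathsf c}w-w^2)+(x_0'-\mathsf c)\p_x(Q_{\mathsf c}+w)-\mathsf c'\,\p_{\mathsf c}Q_{\mathsf c}+F(\cdot+x_0).
\]
Differentiate the two orthogonality conditions. The term $\p_xA_{\mathsf c}w$ does not contribute, because $A_{\mathsf c}Q_{\mathsf c}'=0$ and $A_{\mathsf c}\p_x(xQ_{\mathsf c})=-\mathsf cQ_{\mathsf c}$. We obtain
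\[
|x_0'-\mathsf c|+|\mathsf c'|\lesssim|w|_{L^2}^2+|F|_{L^2}\lesssim\delta .
\]
Together with $|\mathsf c-1|\lesssim\delta$, this gives $|x_0-\tau|\lesssim\fd_0+\delta\tau$. Therefore $|f-Q_1(\cdot-\tau)|_{H^{1/2}}\lesssim\fd_0+\delta\tau$. Since $\delta\tau\sim\mu t$ and $|\zeta-\tilde\zeta|_{H^{1/2}}\lesssim\fd_0+\mu t$, the first estimate follows. \qed

\end{document}
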